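# Sharp quenched Berry–Esseen bounds for disordered quantum trajectories without a Doeblin condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hafouta and Pathirana proved quenched limit theorems for disordered quantum trajectories under a uniform Doeblin condition. We obtain the Berry–Esseen rate $N^{-1/2}$ for arbitrary instruments in any ergodic environment, assuming only that a mixing time is square integrable. This moment is optimal. In a sufficiently mixing environment, it is enough for Hölder observables that posterior laws merge weakly, at no specified rate. For deterministic normalization we replace their bound $N^{-1/2}(\log N)^{3/2}$ by the exact order $\sqrt{\log\log N/N}$ and find the constant. We also give a necessary and sufficient condition for uniqueness of the equivariant family of posterior laws.

## 1. Setting and known results

Let $\mathbb S$ be the set of density matrices on $\mathbb C^d$, $d\ge2$, with the metric $D(\rho,\eta)=\frac12\|\rho-\eta\|_1\le1$. Let $(\Omega,\mathcal F,\mathbb P,\theta)$ be invertible, measure preserving and ergodic.

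As in [HP], a random instrument consists of a probability kernel $m_\omega$ on a standard Borel outcome space and jointly measurable completely positive maps $T_{x;\omega}$, such that $\Phi_\omega=\int T_{x;\omega}\,m_\omega(dx)$ preserves the trace. Write $T\cdot\rho=T\rho/\operatorname{tr}T\rho$, with a fixed default value when $T\rho=0$.

Step $j$ uses the instrument at $\theta^j\omega$. Given $\rho_j$, the outcome $x_j$ has law $\operatorname{tr}(T_x\rho_j)\,m(dx)$, and $\rho_{j+1}=T_{x_j}\cdot\rho_j$. We write $K_{i,j}$ for the Markov operator from time $i$ to time $j$ and $\Phi_{i,j}$ for the corresponding product of channels. For fixed $\omega$, the symbols $\mathsf P_\rho,\mathsf E_\rho$ refer to the chain with $\rho_0=\rho$. The symbol $\mathbb E$ refers to the environment.

For a real measurable observable $f$, put
$$X_j=f(\theta^j\omega,\rho_j,x_j),\qquad S_N=\sum_{j=0}^{N-1}X_j,\qquad \sigma_N^2=\operatorname{Var}_{\mathsf P_\rho}S_N .$$
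Let $\Delta_N$ be the Kolmogorov distance between the law of $(S_N-\mathsf E_\rho S_N)/\sigma_N$ and the standard normal law. When $\sigma_N^2/N\to\Sigma^2>0$, let $\Delta_N^*$ be the same distance with $\Sigma\sqrt N$ in place of $\sigma_N$.

Let $\mathcal F_0\subset\mathcal F$ be a $\sigma$-algebra with respect to which the instrument and $f$ are (jointly) measurable, and put $\mathcal F_j=\theta^{-j}\mathcal F_0$. We denote by $\alpha(n)$ and $\phi(n)$ the usual mixing coefficients between $\mathcal F_{\le0}$ and $\mathcal F_{\ge n}$. All $\sigma$-algebras on $\Omega$ are completed.

**Known results.**

* Hafouta and Pathirana [HP] assume $K_{0,L}(\rho,\cdot)\ge\varepsilon\lambda_{\theta^L\omega}$ with deterministic $L,\varepsilon$. They prove uniqueness of the equivariant family, a pathwise ergodic theorem, and $\Delta_N=O(N^{-1/2})$ when $\Sigma>0$. If $\sum\phi(n)<\infty$, they obtain $\Delta_N^*=O(N^{-1/2}(\log N)^{3/2})$.
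* The sequel [HPW] adds local limit theorems and Edgeworth expansions, again for uniformly mixing chains. Annealed central limit theorems for the outcome record are in [Pa].
* For Markov chains in random environments that mix non-uniformly in total variation, the quenched central limit theorem is in [Ki]; see also [H]. Hafouta and Williams [HW] obtain the rate $N^{-1/2+\delta(p)}$ under $L^p$ conditions with $p>4$, where $\delta(p)\to0$ as $p\to\infty$.
* Without disorder, exponential mixing and Berry–Esseen bounds are known for purifying *perfect* measurements [BFPP, BHP].
* Without disorder and for imperfect measurements, Amini, Benoist, Bompais and Pellegrini [ABBP] prove uniqueness and convergence under irreducibility and a rank-one condition. They point out that they obtain no rate, and that further limit theorems would need one. The classical rank-one condition is due to Kaijser [Ka] and Kochman–Reeds [KR]. Chigansky and van Handel [CvH] proved its necessity.

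The Doeblin condition excludes many models. Suppose there are countably many outcomes and each nonzero $T_x$ is injective. Then each map $\rho\mapsto T_{x_{n-1}}\cdots T_{x_0}\cdot\rho$ is injective. For fixed $\rho$, the atomic measures $K_{0,n}(\rho,\cdot)$ and $K_{0,n}(\eta,\cdot)$ are therefore mutually singular for all but countably many $\eta$. No form of the Doeblin condition can hold.

## 2. Results

For a Borel function $g:\mathbb S\to\mathbb C$ and $a\in[0,1]$, put
$$[g]_a=\sup_{\rho\ne\eta}\frac{|g(\rho)-g(\eta)|}{D(\rho,\eta)^a},\qquad \delta_a(K)=\sup\{[Kg]_0:[g]_a\le1\}.$$
Thus $\delta_0$ is the Dobrushin coefficient, $\delta_1$ is the Wasserstein diameter of $\{K(\rho,\cdot)\}_\rho$, and $\delta_1\le\delta_a\le\delta_0\le1$. The variable $\delta_a(K_{i,j})$ is a supremum over $(\rho,\eta)$ of a jointly measurable function, so it is measurable by the projection theorem.

**Fix $a\in[0,\frac12]$.** Write $[g]=[g]_a$ and $\|g\|=\|g\|_\infty+[g]$. We assume
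$$|f|\le1,\qquad [f(\omega,\cdot,x)]\le1 .$$
After scaling, $a=0$ covers all bounded measurable observables, and $a>0$ covers all bounded observables that are uniformly Hölder in the state.

Put $\varepsilon_0=\frac12$ and $\varepsilon_a=4^{-2/a}/(32d)$ for $a>0$. The *mixing time from $j$* is
$$R_j=\inf\{n\ge1:\delta_a(K_{j,j+n})\le\varepsilon_a\},\qquad R=R_0 .$$
Under the hypothesis of [HP], $R$ is bounded for every $a$.

**Theorem 1.** There is an absolute constant $C$ such that, for every sequence of instruments and observables as above, every initial state, and every $N$ with $\sigma_N>0$,
$$\Delta_N\le\frac{C}{\sigma_N^2}\sum_{j=0}^{N-1}R_j\min\Big(1,\frac{R_j}{\sigma_N}\Big).$$

In the next two theorems, the exceptional null set of environments does not depend on the initial state.

**Theorem 2.**

(a) If $\mathbb ER<\infty$, there is $q\in L^1(\mathbb P)$, independent of the initial state, such that almost surely
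$$\sigma_N^2=\sum_{j<N}q(\theta^j\omega)+O_\omega(1).$$
Hence $\sigma_N^2/N\to\Sigma^2:=\mathbb Eq$. If $\Sigma>0$, then $\Delta_N\to0$ almost surely.

(b) If $\mathbb ER^2<\infty$ and $\Sigma>0$, then almost surely $\limsup_N\sqrt N\,\Delta_N\le C\,\mathbb ER^2/\Sigma^3$.

(c) Suppose only that $\mathbb P(R<\infty)>0$. If $p>0$ and $\sum n^{p-1}\alpha(n)<\infty$, then $\mathbb ER^p<\infty$. If $\phi(n)\to0$, then $R$ has an exponential tail.

**Theorem 3.** Suppose that $\mathbb P(R<\infty)>0$. Suppose also that $\alpha(n)=O(n^{-b})$ for some $b>3$, or that $\phi(n)=O(n^{-b})$ for some $b>\frac12$. Then $v^2=\lim_N N^{-1}\operatorname{Var}_{\mathbb P}\sum_{j<N}q\circ\theta^j$ exists. If $\Sigma>0$, then almost surely
$$\limsup_{N\to\infty}\sqrt{\frac N{\log\log N}}\;\Delta_N^*=\frac{v}{2\sqrt{\pi e}\,\Sigma^2}.$$

The case of $a=0$ and bounded $R$ already contains Theorem 3 of [HP]. It also sharpens their Theorem 4: restrict to their ergodic instrument factor, and note that $\sum\phi(n)<\infty$ implies $\phi(n)=O(1/n)$.

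For $a=0$, the proofs apply to any Markov chain in a random environment on a standard Borel space. Part (a) is then close to Kifer's theorem [Ki]. Part (b) gives, for bounded observables, the optimal rate where [HW] loses a power of $N$.

We next characterize the qualitative hypothesis. A measurable family $\mu_\omega$ of probability measures on $\mathbb S$ is *equivariant* if $\mu_\omega K_{0,1}=\mu_{\theta\omega}$. A measurable state $\bar\rho$ is *stationary* if $\Phi_\omega\bar\rho(\omega)=\bar\rho(\theta\omega)$. Identities and uniqueness are understood almost surely. When $T\rho\neq0$, put
$$\chi(T,\rho)=\sup_{0\le X\le\rho}\frac{\|TX-\operatorname{tr}(TX)\,T\cdot\rho\|_1}{\operatorname{tr}T\rho}.$$
This vanishes exactly when $T$ has rank one on the matrices supported in the range of $\rho$. Our rank-one condition is:

**(RO)** For every $\epsilon>0$ there is $n$ such that $\chi(T_{x_{n-1}}\cdots T_{x_0},\bar\rho(\omega))<\epsilon$ with positive probability under $\mathbb P(d\omega)\mathsf P_{\bar\rho(\omega)}$.

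**Theorem 4.**

(a) An equivariant family always exists. It is unique if and only if the stationary state is unique and (RO) holds.

(b) For $a>0$, the following are equivalent.

1. $\mathbb P(R<\infty)>0$.
2. $K_{0,n}g(\rho)-K_{0,n}g(\eta)\to0$ in probability, for all $g\in C(\mathbb S)$ and $\rho,\eta\in\mathbb S$.
3. $\operatorname{diam}\Phi_{0,n}(\mathbb S)\to0$ in probability, and (RO) holds.

(c) If $\mathbb P(R<\infty)>0$, the equivariant family is unique, and there is $c>0$ such that almost surely
$$\|K_{0,n}g-\mu_{\theta^n\omega}(g)\|+\|K_{-n,0}g-\mu_\omega(g)\|\le C_\omega e^{-cn}[g].$$

(d) If the stationary state is unique, then $N^{-1}\sum_{n<N}\rho_n\to\mathbb E\bar\rho$ holds $\mathsf P_\rho$-a.s., for almost every $\omega$ and every $\rho$. If the equivariant family is unique, then likewise $N^{-1}\sum_{n<N}g(\rho_n)\to\mathbb E\mu_\omega(g)$ for $g\in C(\mathbb S)$.

In particular, if $\sum n\alpha(n)<\infty$, the rate-free condition (b)(2) gives $\Delta_N=O(N^{-1/2})$ for every Hölder observable with $\Sigma>0$. Section 7 gives simple criteria for (RO).

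**Theorem 5 (sharpness).** For each $b\in\{1,2,3\}$ there is a qubit model with a linear observable, $\alpha(n)=O(n^{-b})$, and $\mathbb ER^p<\infty$ for all $0<p<b$, in which almost surely:

* for $b=1$, $\sigma_N^2/N\to\infty$;
* for $b=2$, $\Sigma>0$ and $\sqrt N\Delta_N\to\infty$;
* for $b=3$, $\Sigma>0$ and $\limsup\sqrt{N/\log\log N}\,\Delta_N^*=\infty$.

There is also an i.i.d. model satisfying all the assumptions of [HP] in which $\Sigma>0$ and $v>0$.

**Sources of the methods.** Equicontinuity of filter kernels goes back to [Ka]. Strict convexity is used to relate unique ergodicity to filter stability in [CvH], following Kunita. The exponent $\frac12$ in Lemma 7 is suggested by [BFPP]. Section 4 is a variant of Nagaev's method for sequences of operators, as in [DH]; the new point is to handle blocks on which perturbation theory fails. The effect of variance fluctuations on deterministically normalized rates appears for random walks in random environments in [AP].

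## 3. Estimates valid for every instrument

Consider a finite string of steps, with kernel $K$. For an outcome word $u$, let $T_u$ be the product of its maps, and let $du$ be the product reference measure. Write $p_\rho=\operatorname{tr}T_u\rho$ and $\rho^u=T_u\cdot\rho$.

Let $r=D(\rho,\eta)>0$. Then $\eta-\rho=r(\eta_+-\eta_-)$ for some states $\eta_\pm$. Therefore
$$\int|p_\rho-p_\eta|\,du\le\int\|T_u(\rho-\eta)\|_1\,du\le2r.\tag{1}$$
The identity $p_\rho(\rho^u-\eta^u)=T_u(\rho-\eta)+(p_\eta-p_\rho)\eta^u$ gives $p_\rho D(\rho^u,\eta^u)\le\|T_u(\rho-\eta)\|_1$. By Jensen's inequality, for every $s\in[0,1]$,
$$\int(p_\rho\wedge p_\eta)\,D(\rho^u,\eta^u)^s\,du\le(2r)^s .\tag{2}$$
The same bound holds if $\rho^u,\eta^u$ are replaced by the posteriors at an intermediate time. Indeed, integrating $p_\rho\wedge p_\eta$ over the later outcomes gives at most the minimum of the two marginal densities.

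Splitting off the common part of $p_\rho$ and $p_\eta$ gives
$$|Kg(\rho)-Kg(\eta)|\le[g]_s\int(p_\rho\wedge p_\eta)D(\rho^u,\eta^u)^s\,du+r[g]_0 .\tag{3}$$
Consequently
$$[Kg]_s\le3[g]_s\qquad(0\le s\le1),\tag{4}$$
whatever the number of steps. In particular, $K$ preserves $C(\mathbb S)$.

**Lemma 6.** Let $Y$ be the sum of the $X_j$ over a string of $\ell$ steps, and let $\rho'$ be the final state. For a Lipschitz function $\varphi:[-\ell,\ell]\to\mathbb C$, the operator $L_\varphi g(\rho)=\mathsf E_\rho[\varphi(Y)g(\rho')]$ satisfies
$$\|L_\varphi\|\le3\big(\|\varphi\|_\infty+\ell\operatorname{Lip}\varphi\big).$$

*Proof.* Clearly $\|L_\varphi g\|_\infty\le\|\varphi\|_\infty\|g\|_\infty$. Split off the common part of $p_\rho$ and $p_\eta$. Use (1) on the remainder, and use (2) at each time on the common part. This gives
$$|L_\varphi g(\rho)-L_\varphi g(\eta)|\le2r\|\varphi\|_\infty\|g\|_\infty+(2r)^a\big(\ell\operatorname{Lip}\varphi\,\|g\|_\infty+\|\varphi\|_\infty[g]\big).\qquad\square$$

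The next lemma turns weak merging into contraction. Put
$$h=\frac{2p_\rho p_\eta}{p_\rho+p_\eta},\qquad\Gamma(\rho,\eta)=\int h\,D(\rho^u,\eta^u)\,du,\qquad \Pi(\rho)=\operatorname{tr}\rho^2,$$
with $h=0$ when $p_\rho=p_\eta=0$.

**Lemma 7.** We have
$$\Gamma(\rho,\eta)^2\le\frac d2\Big(K\Pi(\rho)+K\Pi(\eta)-2K\Pi\big(\tfrac{\rho+\eta}2\big)\Big)\le2d\,\delta_1(K).\tag{5}$$
If $\delta_a(K)\le\varepsilon_a$, then $[Kg]\le\frac12[g]$ for all $g$.

*Proof.* The posterior of $\xi=(\rho+\eta)/2$ is $\xi^u=(p_\rho\rho^u+p_\eta\eta^u)/(p_\rho+p_\eta)$. Hence
$$p_\rho\Pi(\rho^u)+p_\eta\Pi(\eta^u)-2p_\xi\Pi(\xi^u)=\tfrac12h\,\|\rho^u-\eta^u\|_2^2 .$$
Integrate this identity. Since $D^2\le\frac d4\|\cdot\|_2^2$ and $\int h\,du\le1$, Cauchy–Schwarz gives the first inequality in (5). The second follows from $[\Pi]_1\le2$.

The contraction statement is the definition of $\delta_0$ when $a=0$, so let $a>0$. For $p_\rho>0$, define the linear map
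$$V_uX=T_uX-\operatorname{tr}(T_uX)\,\rho^u .\tag{6}$$
Then $V_u\rho=0$, and $\|V_u\xi\|_1=2p_\xi D(\xi^u,\rho^u)$ for every state $\xi$. Applying $V_u$ to $\eta-\rho=r(\eta_+-\eta_-)$ gives
$$p_\eta D(\eta^u,\rho^u)\le r\sum_\pm p_{\eta_\pm}D(\eta_\pm^u,\rho^u).$$
Using $p_\rho\wedge p_\eta\le\sqrt{p_\rho p_\eta}$ and then Cauchy–Schwarz, we get
$$\int(p_\rho\wedge p_\eta)D(\rho^u,\eta^u)^{1/2}du\le\sqrt r\sum_\pm\int\big(p_\rho p_{\eta_\pm}D(\eta_\pm^u,\rho^u)\big)^{1/2}du\le\sqrt r\sum_\pm\Gamma(\rho,\eta_\pm)^{1/2}.$$

Put $\delta=\delta_a(K)\ge\delta_1(K)$. By (5) and Jensen's inequality, the integral in (3) with $s=a$ is at most $(32d\delta)^{a/2}r^a$. If $r\le\delta$, the other term in (3) is at most $\delta^{1-a}r^a[g]$. If $r>\delta$, then directly $|Kg(\rho)-Kg(\eta)|\le\delta[g]\le\delta^{1-a}r^a[g]$. Thus
$$[Kg]\le\big((32d\delta)^{a/2}+\delta^{1-a}\big)[g]\le2(32d\delta)^{a/2}[g]\le\tfrac12[g].\qquad\square$$

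Call an interval of steps $[i,j)$ *mixing* if $\delta_a(K_{i,j})\le\varepsilon_a$. Markov operators do not increase $[\cdot]_0$. So a mixing interval remains mixing when it is extended to the left, and
$$j\mapsto j+R_j\ \text{ is nondecreasing.}\tag{7}$$

## 4. Proof of Theorem 1

All constants in this section are absolute. Write $\rho_*$ for the initial state and $\sigma=\sigma_N$.

**Step 1: blocks.** Put $n_0=0$ and $n_k=\min(n_{k-1}+R_{n_{k-1}},N)$, until $n_M=N$. Let $\ell_k=n_k-n_{k-1}$, and let $Y_k$ be the sum of the $X_j$ over $[n_{k-1},n_k)$. Define
$$L_k(z)g(\rho)=\mathsf E\big[e^{zY_k}g(\rho_{n_k})\mid\rho_{n_{k-1}}=\rho\big].$$
For $k=M$, replace $g(\rho_{n_M})$ by $g(\rho_*)$. Then $\mathsf Ee^{zS_N}=(L_1(z)\cdots L_M(z)1)(\rho_*)$. Lemmas 6 and 7 give, for all $k$ and real $t$,
$$[L_k(0)g]\le\tfrac12[g],\qquad\|L_k(\mathrm it)\|\le3(1+|t|\ell_k).\tag{8}$$
With $c_0=1/1700$, Lemma 6 applied to $\varphi(y)=e^{zy}-1$ gives
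$$\|L_k(z)-L_k(0)\|\le17|z|\ell_k\le\tfrac1{100}\qquad\text{if }|z|\ell_k\le c_0 .\tag{9}$$

**Step 2: a contraction.** Let $\mathcal C=\{g:g(\rho_*)=1,\ [g]\le\frac1{20}\}$, and let $|z|\ell_k\le c_0$. For $g\in\mathcal C$, put
$$\lambda_k(g)=L_k(z)g(\rho_*),\qquad F_kg=L_k(z)g/\lambda_k(g).$$
We have $\|g-1\|_\infty\le0.05$ and $\|g\|\le1.1$. So (8) and (9) give $|\lambda_k(g)-1|\le0.061$ and $[L_k(z)g]\le0.036$. Hence $F_k\mathcal C\subset\mathcal C$.

For $g,g'\in\mathcal C$, the difference $w=g-g'$ vanishes at $\rho_*$, so $\|w\|_\infty\le[w]$. Hence $|\lambda_k(g)-\lambda_k(g')|\le1.02[w]$ and $[L_k(z)w]\le0.52[w]$. Also
$$F_kg-F_kg'=\frac{L_k(z)w-(\lambda_k(g)-\lambda_k(g'))F_kg'}{\lambda_k(g)} .$$
With $\kappa=\frac23$ and the principal logarithm, it follows that
$$[F_kg-F_kg']\le\kappa[g-g'],\qquad|\log\lambda_k(g)-\log\lambda_k(g')|\le2[g-g'].\tag{10}$$

**Step 3: a local expansion.** For an interval $I=\{i,\dots,j\}$ of block indices, put $\ell_I=\max_{k\in I}\ell_k$ and $L_I=L_i\cdots L_j$. On the disc $|z|\le c_0/\ell_I$, define
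$$\Lambda_{i,j}=\log\lambda_i(F_{i+1}\cdots F_j1),\qquad\Lambda_{i,i-1}=0,\qquad\psi_I=\Lambda_{i,j}-\Lambda_{i,j-1}.$$
The argument of the logarithm is a ratio of moment generating functions of bounded real variables. So $\psi_I$ is analytic, real on the real axis, and zero at $0$.

If $j=i$, then $|\psi_I|\le0.1$. If $j>i$, apply (10) to the pair $F_j1$ and $1$. In both cases,
$$|\psi_I(z)|\le\kappa^{|I|}\qquad(|z|\le c_0/\ell_I).\tag{11}$$
Telescoping gives, on the same disc,
$$L_I(z)1(\rho_*)=\exp\sum_{J\subset I}\psi_J(z),\tag{12}$$
where $J$ runs over nonempty subintervals.

For $g\in\mathcal C$ we have
$$L_Ig=\Big(\prod_{k\in I}\lambda_k(F_{k+1}\cdots F_jg)\Big)F_i\cdots F_jg .$$
By (10), replacing $g$ by $1$ changes the logarithm of the product by at most $0.3$. Hence $\|L_Ig\|\le2|L_I1(\rho_*)|$. Every $g$ with $\|g\|\le1$ can be written as $(g(\rho_*)-20)1+20g'$ with $g'\in\mathcal C$. Therefore
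$$\|L_I(z)\|\le82\exp\operatorname{Re}\sum_{J\subset I}\psi_J(z).\tag{13}$$
Finally, (12) for the whole range and small $z$ gives
$$\mathsf ES_N=\sum_I\psi_I'(0),\qquad\sigma^2=\sum_I\psi_I''(0).\tag{14}$$

**Step 4: the characteristic function.** Put $G(y)=y^2\min(1,y)$ and $\mathcal E(t)=\sum_kG(|t|\ell_k)$. Since $\sum_{I\ni k}\kappa^{|I|}\le\sum_nn\kappa^n=6$,
$$\sum_I\kappa^{|I|}G(|t|\ell_I)\le6\,\mathcal E(t).\tag{15}$$

Fix a real $t$. Call a block $k$ *good* if $|t|\ell_k\le c_0/2$, and *bad* otherwise. Call an interval good if all its blocks are good. By (11) and Cauchy's estimates,
$$\Big|\psi_I(\mathrm it)-\mathrm it\psi_I'(0)+\tfrac{t^2}2\psi_I''(0)\Big|\le C\kappa^{|I|}G(|t|\ell_I)\quad\text{if $I$ is good},$$
$$t^2|\psi_I''(0)|\le C\kappa^{|I|}t^2\ell_I^2\le C'\kappa^{|I|}G(|t|\ell_I)\quad\text{otherwise}.$$
With (14) and (15), this gives
$$\sum_{I\text{ good}}\psi_I(\mathrm it)=\mathrm it\sum_{I\text{ good}}\psi_I'(0)-\frac{\sigma^2t^2}2+O(\mathcal E(t)).\tag{16}$$

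Let $\varphi_N(t)=\mathsf Ee^{\mathrm it(S_N-\mathsf ES_N)}$. We claim that
$$|\varphi_N(t)-e^{-\sigma^2t^2/2}|\le C_1\mathcal E(t)\exp\big(-\sigma^2t^2/2+C_1\mathcal E(t)\big).\tag{17}$$
If every block is good, this follows from (12), (14) and (16).

Otherwise, split $L_1\cdots L_M$ into maximal good intervals and single bad blocks. Use (13) on the former and (8) on the latter. The number of maximal good intervals exceeds the number of bad blocks by at most one. Each bad block satisfies $82\cdot3(1+|t|\ell_k)\le\exp(CG(|t|\ell_k))$. The numbers $\psi_I'(0)$ are real, so (16) gives
$$|\varphi_N(t)|\le82\exp\big(-\sigma^2t^2/2+C\mathcal E(t)\big).$$
In this case $\mathcal E(t)\ge(c_0/2)^3$, so (17) follows again.

**Step 5: smoothing.** Put $\beta=\mathcal E(1/\sigma)$ and $A=1/(4C_1\beta)$. Then $\mathcal E(s/\sigma)\le\beta s^2\max(1,|s|)$. If $A\ge1$, we have $C_1\mathcal E(s/\sigma)\le s^2/4$ for $|s|\le A$. Esseen's smoothing inequality and (17) give
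$$\Delta_N\le C\int_{-A}^A\frac{|\varphi_N(s/\sigma)-e^{-s^2/2}|}{|s|}\,ds+\frac CA\le C'\beta .$$
If $A<1$, the bound $\Delta_N\le4C_1\beta$ is trivial.

By (7), $R_j\ge n_k-j$ for $j\in[n_{k-1},n_k)$. So at least $\ell_k/2$ indices in block $k$ satisfy $R_j\ge\ell_k/2$. Hence
$$\beta=\sigma^{-2}\sum_k\ell_k^2\min(1,\ell_k/\sigma)\le8\sigma^{-2}\sum_{j<N}R_j\min(1,R_j/\sigma).\qquad\square$$

## 5. Proofs of Theorems 2 and 3

Let $\nu(i,j)$ be the largest number of disjoint mixing intervals in $[i,j)$, and put $Z(i,j)=2^{-\nu(i,j)/2}$. Counting intervals gives
$$Z(i,k)\le Z(i,j)Z(j,k),\qquad Z(i,j)Z(j+1,k)\le\sqrt2\,Z(i,k).\tag{18}$$
Extend the mixing intervals to the left until they are contiguous and start at $i$. Lemma 7 on these intervals, and (4) on the remaining steps, give
$$[K_{i,j}g]\le3Z(i,j)^2[g].\tag{19}$$

Throughout this section $\mathbb P(R<\infty)>0$. Choose $L$ with $\mathbb P(R\le L)>0$. By Birkhoff's theorem, the indices $j$ with $R_j\le L$ have positive density in both time directions. Those in one residue class modulo $L$ give disjoint mixing intervals. Thus, for a deterministic $c>0$, almost surely
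$$Z(0,n)+Z(-n,0)\le C_\omega e^{-cn}.\tag{20}$$

### The variance

Put $\bar f_j(\rho)=\mathsf E[X_j\mid\rho_j=\rho]$ and $h_{ij}(\rho)=\mathsf E[X_iX_j\mid\rho_i=\rho]$ for $i\le j$. By Lemma 6 and (4), these functions have norm at most $C$. For $i<j$, conditioning at time $i+1$ and using (19) gives
$$|\operatorname{Cov}(X_i,X_j)|=\big|\operatorname{Cov}\big(X_i,K_{i+1,j}\bar f_j(\rho_{i+1})\big)\big|\le CZ(i+1,j)^2.\tag{21}$$
We also have
$$\operatorname{Cov}(X_i,X_j)=\mathsf Eh_{ij}(\rho_i)-\mathsf E\bar f_i(\rho_i)\;\mathsf E(K_{i,j}\bar f_j)(\rho_i).$$
By (19), changing the law of the state at a time $s\le i$ changes this covariance by at most $CZ(s,i)^2$. For $i<j$, take the geometric mean with (21) and use (18). For all $s\le i\le j$, the change is then at most $CZ(s,j)$.

For the chain started from $\rho$ at time $-n$, define
$$q_n^\rho(\omega)=\operatorname{Var}X_0+2\sum_{i=-n}^{-1}\operatorname{Cov}(X_i,X_0).$$
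Apply the preceding bound with $s=-n$ to the terms $i\ge-n$, and apply (21) to the earlier terms. This gives
$$|q_{n'}^\eta-q_n^\rho|\le C(n'+1)Z(-n,0)\qquad(n\le n').\tag{22}$$
By (20), $q=\lim_nq_n^\rho$ exists almost surely and does not depend on $\rho$.

Since $\sigma_N^2=\sum_{n<N}q_n^\rho(\theta^n\omega)$, telescoping (22) and using (18) and (20) gives
$$\Big|\sigma_N^2-\sum_{n<N}q(\theta^n\omega)\Big|\le C\sum_{n,l\ge0}(n+l+2)Z(-l,0)Z(0,n)<\infty.\tag{23}$$

### Proof of Theorem 2

If $\nu(0,n)<k$, then $R_{il}>l$ for some $0\le i<k$, where $l=\lfloor n/k\rfloor$. Hence
$$\sum_{n\ge0}\mathbb P(\nu(0,n)<k)\le k\sum_{n\ge0}\mathbb P(R>\lfloor n/k\rfloor)=k^2\,\mathbb ER .$$
Since $2^{-\nu}=\sum_{k>\nu}2^{-k}$, (21) and stationarity give
$$\mathbb E|q|\le C\sum_{n\ge0}\mathbb E2^{-\nu(0,n)}\le C\,\mathbb ER\sum_kk^22^{-k}<\infty .$$
The variance statements in (a) now follow from (23) and Birkhoff's theorem.

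Let $\Sigma>0$. For each $A>0$, Theorem 1 and Birkhoff's theorem give
$$\limsup_N\Delta_N\le C\Sigma^{-2}\,\mathbb E[R\min(1,R/A)].$$
Letting $A\to\infty$ completes (a). Part (b) follows in the same way from $\Delta_N\le C\sigma_N^{-3}\sum_{j<N}R_j^2$.

For (c), put $w(n)=\mathbb EZ(0,n)$. This decreases to $0$ by (20). If $R>n$, then $\nu(0,n)=0$, so $\mathbb P(R>n)\le w(n)$.

We have $Z(0,3n)\le Z(0,n)Z(2n,3n)$, and both factors lie in $[0,1]$. Hence
$$w(3n)\le w(n)^2+\alpha(n).$$
Thus $y_k=3^{kp}w(3^k)$ satisfies
$$y_{k+1}\le\tfrac12y_k+3^p\,3^{kp}\alpha(3^k)$$
for large $k$. By Cauchy condensation, $\sum n^{p-1}\alpha(n)<\infty$ implies $\sum y_k<\infty$, and so $\mathbb ER^p<\infty$. The same recursion shows that
$$\alpha(n)=O(n^{-b})\quad\Longrightarrow\quad w(n)=O(n^{-b}).\tag{24}$$

Similarly, $w(n+2l)\le w(n)(w(l)+\phi(l))$. If $\phi(l)\to0$, choose $l$ with $w(l)+\phi(l)<1$. Then $w$ decays exponentially. $\square$

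### Proof of Theorem 3

We use the following theorem of Zhao and Woodroofe [ZW]. Let $(W_k)$ be stationary, ergodic, centered and square integrable, with partial sums $U_n$. Suppose that
$$\sum_nn^{-3/2}(\log n)^{3/2}\,\big\|\mathbb E[U_n\mid W_0,W_{-1},\dots]\big\|_2<\infty .$$
Then $v^2=\lim\mathbb EU_n^2/n$ exists, and $\limsup|U_n|/\sqrt{2n\log\log n}=v$ almost surely.

Take $W_k=q\circ\theta^k-\Sigma^2$, which is $\mathcal F_{\le k}$-measurable. Fix $\rho$ and write $q_n=q_n^\rho$. By (22),
$$\|q_{2n}-q_n\|_2\le Cn\,w(n)^{1/2}.$$
Summing dyadically, $\|q-q_n\|_2$ is $O(n^{1-b/2})$ in the $\alpha$-mixing case, by (24). It is exponentially small in the $\phi$-mixing case. In particular $q\in L^2$.

The variable $q_n\circ\theta^k$ is $\mathcal F_{\ge k-n}$-measurable and bounded by $2n+1$. The standard mixing inequalities give, for $1\le n<k$,
$$\|\mathbb E[W_k\mid\mathcal F_{\le0}]\|_2\le2\|q-q_n\|_2+Cn\min\big(\alpha(k-n)^{1/2},\phi(k-n)\big).$$
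Choose $n=\lfloor k/2\rfloor$ in the first case and $n=\lfloor\log^2k\rfloor$ in the second. In both cases the right side is $O(k^{-1/2-\epsilon})$ for some $\epsilon\in(0,\frac12)$. So the theorem of [ZW] applies, and (23) gives
$$\limsup_N\frac{|\sigma_N^2-N\Sigma^2|}{\sqrt{2N\log\log N}}=v .$$

Let $\mathcal N$ be the normal distribution function. Since $\max_x|x|\mathcal N'(x)=(2\pi e)^{-1/2}$, we have $\sup_x|\mathcal N(yx)-\mathcal N(x)|\sim|y-1|/\sqrt{2\pi e}$ as $y\to1$. Taking $y=\Sigma\sqrt N/\sigma_N$ gives
$$\Delta_N^*=(1+o(1))\frac{|\sigma_N^2-N\Sigma^2|}{2\sqrt{2\pi e}\,N\Sigma^2}+O(\Delta_N).\tag{25}$$
By Theorem 2, $\Delta_N=O(N^{-1/2})$, and the result follows. $\square$

## 6. Proof of Theorem 4

We use the notation of Section 3. Constants $C_d$ depend only on $d$.

**Lemma 8.**

(i) There are continuous maps $\eta_1,\dots,\eta_{d^2}:\mathbb S\to\mathbb S$ such that, for every instrument,
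$$\int\chi(T_u,\rho)\,p_\rho\,du\le C_d\sum_k\Gamma(\rho,\eta_k(\rho)).$$

(ii) Suppose that $\chi(T_u,\rho)<\epsilon$ with positive $\mathsf P_\rho$-probability. Then there is an open ball $B$ of radius $C_d\epsilon$ such that $\zeta K(B)>0$ for every probability measure $\zeta$ with barycenter $\rho$.

*Proof.* With $V_u$ as in (6), we have $\chi(T_u,\rho)p_\rho=\sup_{0\le X\le\rho}\|V_uX\|_1$.

(i) Fix a basis $(E_k)$ of the Hermitian matrices with $0<E_k\le I$. Write $\rho^{1/2}E_k\rho^{1/2}=t_k\eta_k$, where $\eta_k$ is a state. Every $X$ with $0\le X\le\rho$ equals $\rho^{1/2}E\rho^{1/2}$ for some $0\le E\le I$. So $X$ is a combination of the $t_k\eta_k$ with coefficients bounded by $C_d$.

Since $t_k\le1$ and $t_k\eta_k\le\rho$,
$$\|V_u(t_k\eta_k)\|_1=2t_kp_{\eta_k}D(\eta_k^u,\rho^u)\le2(p_\rho\wedge p_{\eta_k})D(\eta_k^u,\rho^u).$$
The minimum of two numbers is at most their harmonic mean, so integration gives (i).

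(ii) By compactness there are a state $\tau$ and a set $U$ of words with $c=\int_Up_\rho\,du>0$, on which $\chi<\epsilon$ and $D(\rho^u,\tau)<\epsilon$.

Let $\zeta$ have barycenter $\rho$. Then $0\le\int_A\eta\,\zeta(d\eta)\le\rho$ for every Borel set $A$. Splitting each real coordinate of $V_u\eta$ according to its sign gives
$$\int\|V_u\eta\|_1\,\zeta(d\eta)\le C_d\,\epsilon\,p_\rho\qquad(u\in U).$$
The measure $1_U\,p_\eta\,du\,\zeta(d\eta)$ has mass $c$. By the last bound, the integral of $D(\eta^u,\tau)$ against it is at most $C_d'\epsilon c$. Markov's inequality shows that the ball of radius $2C_d'\epsilon$ about $\tau$ works. $\square$

**Existence.** The measurable families $\zeta=(\zeta_\omega)$ of probability measures on $\mathbb S$ form a compact convex set for the topology generated by
$$\zeta\mapsto\langle\zeta,g\rangle=\mathbb E\zeta_\omega(g_\omega),\qquad g\in L^1(\Omega;C(\mathbb S));$$
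see [Cr]. By (4), the affine map $\zeta\mapsto(\zeta_{\theta^{-1}\omega}K_{-1,0})_\omega$ is continuous. Its fixed points are the equivariant families.

For any measurable states $\vartheta_N(\omega)$, put
$$\zeta^N_\omega=\frac1N\sum_{n<N}K_{-n,0}\big(\vartheta_N(\theta^{-n}\omega),\cdot\big),\qquad A_Ng(\omega,\rho)=\frac1N\sum_{n<N}K_{0,n}g_{\theta^n\omega}(\rho).$$
By the Krylov–Bogolyubov argument, every cluster point of $(\zeta^N)$ is equivariant. This proves existence. Note also that
$$\langle\zeta^N,g\rangle=\mathbb EA_Ng(\omega,\vartheta_N(\omega)).\tag{26}$$

The barycenter of $K_{i,j}(\rho,\cdot)$ is $\Phi_{i,j}\rho$. So barycenters of equivariant families are stationary. Taking $\vartheta_N=\bar\rho$ shows that every stationary state arises in this way.

**(a), necessity.** Suppose the equivariant family $\mu$ is unique. Then the stationary state is unique, and (26) converges to $\langle\mu,g\rangle$ for every choice of $\vartheta_N$.

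Apply this to $g=\Pi$ and to the three initial states $\bar\rho$, $\eta_k(\bar\rho)$ and their midpoint. By the first inequality in (5), the Cesàro means of $\mathbb E\Gamma_{0,n}(\bar\rho,\eta_k(\bar\rho))^2$ tend to $0$. Lemma 8(i) then gives (RO).

**(a), sufficiency.** By the Krein–Milman theorem, it suffices to show that any two extreme equivariant families $\mu,\mu'$ coincide.

The measure $\mathbb P(d\omega)\mu_\omega(d\rho)$ is invariant for the homogeneous Markov chain $(\theta^n\omega,\rho_n)$. Any invariant probability measure that is absolutely continuous with respect to it has marginal $\mathbb P$, because $\theta$ is ergodic. So this measure is extreme among all invariant probability measures, and hence ergodic. The same holds for $\mu'$.

Let $g$ be bounded with $[g_\omega]_1\le1$. Birkhoff's theorem and bounded convergence give $A_Ng(\omega,\rho)\to\langle\mu,g\rangle$ for almost every $\omega$ and $\mu_\omega$-almost every $\rho$, and likewise for $\mu'$. By (4), $A_Ng(\omega,\cdot)$ is $3$-Lipschitz.

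Both $\mu_\omega$ and $\mu'_\omega$ have barycenter $\bar\rho(\omega)$. Fix $\epsilon>0$. By (RO) and Lemma 8(ii), there is $n$ such that, with positive probability, $\mu_{\theta^n\omega}$ and $\mu'_{\theta^n\omega}$ both charge one ball of radius $C_d\epsilon$. Comparing typical points of the two measures in that ball gives
$$|\langle\mu,g\rangle-\langle\mu',g\rangle|\le6C_d\epsilon .$$
Since $\epsilon$ and $g$ are arbitrary, $\mu=\mu'$.

**(c).** For any equivariant $\mu$ we have $\mu_{\theta^j\omega}(g)=\mu_{\theta^i\omega}(K_{i,j}g)$. Hence $\|K_{i,j}g-\mu_{\theta^j\omega}(g)\|\le2[K_{i,j}g]$. Now (19) and (20) give the estimate, and the estimate implies uniqueness.

**(b).** Condition (1) implies (2) and (3), by (c), (a) and the density of Hölder functions in $C(\mathbb S)$.

Assume (2). Modulo constants, $\{g:[g]\le1\}$ is compact in $C(\mathbb S)$. By (4), the functions $K_{0,n}g$ with $[g]\le1$ are equicontinuous. Taking finite nets of functions and states shows that $\delta_a(K_{0,n})\to0$ in probability. This gives (1).

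Assume (3). The sets $\Phi_{-l,0}(\mathbb S)$ decrease with $l$, so almost surely they shrink to the single point $\bar\rho(\omega)$. In particular, the stationary state is unique. The function $\delta(\omega)=\limsup_N\delta_1(K_{0,N})$ satisfies $\delta(\omega)\le\delta(\theta\omega)$, so it equals a constant $\delta$ along almost every orbit.

Fix $\epsilon>0$. Use (RO) and Lemma 8(ii) to choose a typical $\omega$, an integer $n$ and a ball $B$. The map $\zeta\mapsto\zeta K_{0,n}(B)$ is lower semicontinuous, and it is positive whenever $\zeta$ has barycenter $\bar\rho(\omega)$. The barycenters of $K_{-l,0}(\rho,\cdot)$ tend to $\bar\rho(\omega)$ uniformly in $\rho$. By compactness there are $l$ and $c>0$ such that
$$K_{-l,n}(\rho,B)\ge c\quad\text{for all }\rho .$$

Let $[g]_1\le1$. By (4), $K_{n,N}g$ oscillates by at most $6C_d\epsilon$ on $B$. Therefore
$$\delta_1(K_{-l,N})\le(1-c)\,\delta_1(K_{n,N})+6cC_d\epsilon .$$
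Letting $N\to\infty$ gives $\delta\le6C_d\epsilon$. Hence $\delta=0$, which implies (2).

**(d).** We adapt Breiman's argument [Br]. Let $g\in C(\mathbb S)$ be real, and suppose that $\langle\mu,g\rangle$ has the same value $\bar g$ for all equivariant $\mu$. This covers both assertions, since for linear $g$ the value depends only on the barycenter.

Choosing measurable near-maximizers $\vartheta_k$ in (26) shows that $\mathbb E\max_\rho A_kg(\omega,\rho)\to\bar g$.

For each $l\ge1$, the sequence $g(\rho_{n+l})-K_{n,n+l}g(\rho_n)$ splits into $l$ bounded martingale difference sequences. So its averages tend to $0$ almost surely. Averaging over $l<k$ and using Birkhoff's theorem gives
$$\limsup_N\frac1N\sum_{n<N}g(\rho_n)=\limsup_N\frac1N\sum_{n<N}A_kg(\theta^n\omega,\rho_n)\le\mathbb E\max_\rho A_kg .$$
Let $k\to\infty$, and apply the same bound to $-g$. $\square$

## 7. Verifying the hypotheses

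Let $s_1(T)\ge s_2(T)$ be the two largest singular values of $T$, acting on Hermitian matrices with the Hilbert–Schmidt norm.

**Corollary 9.** Let $a>0$.

(i) Suppose that the trajectory started from $\bar\rho$ comes arbitrarily close to the pure states with positive probability. Then (RO) holds. In particular, purification as studied in [EMPS], together with $\operatorname{diam}\Phi_{0,n}(\mathbb S)\to0$, implies $R<\infty$ almost surely.

(ii) Suppose that the instruments are i.i.d., and that for some $n$, with positive probability, $\Phi_{0,n}$ maps all states to positive definite states. Then $\mathbb P(R<\infty)>0$ if and only if the following holds: for each $\epsilon>0$, for some word length, $s_2(T_u)<\epsilon s_1(T_u)$ with positive probability under $\mathbb P(d\omega)\mathsf P_{I/d}$.

*Proof.* (i) By positivity, $\chi(T,\rho)\le\chi(\mathrm{id},T\cdot\rho)$. The function $\tau\mapsto\chi(\mathrm{id},\tau)$ is continuous, as one sees by writing $X=\tau^{1/2}E\tau^{1/2}$. It vanishes on pure states. This gives (RO). The last assertion follows from Theorem 4(b) and (20).

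(ii) We first show that $\chi(T,\rho)$ and $s_2/s_1$ are comparable when $\rho\ge cI$, with constants depending on $c$ and $d$. In that case $cs_1\le\operatorname{tr}T\rho\le\sqrt d\,s_1$. The map in (6) differs from $T$ by a map of rank one, so $s_2\le C_dc^{-1}\chi\operatorname{tr}T\rho$. Conversely, $\operatorname{tr}(T\rho)TX-\operatorname{tr}(TX)T\rho$ is a fixed linear image of $TX\wedge T\rho$. For $0\le X\le\rho$ its norm is therefore at most $C_ds_1s_2$, and so $\chi\le C_dc^{-2}s_2/s_1$.

Necessity now follows from Lemma 8(i) with $\rho=I/d$, together with (5) and Theorem 4(c).

For sufficiency, choose $c>0$ such that, with positive probability, $\Phi_{0,n}\rho\ge cI$ for all $\rho$. Such a block contracts $D$ by the factor $1-cd$, and such blocks occur infinitely often. Hence $\operatorname{diam}\Phi_{0,N}(\mathbb S)\to0$. Moreover, the event $\{\bar\rho\ge cI\}$ has positive probability. It depends only on the instruments at negative times, so it is independent of the others. The comparison gives (RO), and Theorem 4(b) applies. $\square$

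Without disorder, the condition in (ii) is condition (Cont) of [ABBP]. So for primitive channels, Theorems 2 and 4 supply the exponential rate and the Berry–Esseen theorem that are missing there.

**Example.** On a qubit, put $J=\operatorname{diag}(1,-1)$ and $M_\pm=\sqrt{(I\pm\gamma J)/2}$, with $0<\gamma<1$. At step $j$, measure with the Kraus operators $M_\pm$. Then apply the unobserved channel $X\mapsto t_jX+(1-t_j)\operatorname{tr}(X)I/2$, where the $t_j\in(0,1)$ are i.i.d.

Both branches are injective, so every Doeblin condition fails. Both are strictly positive, so Birkhoff's contraction theorem for the Hilbert metric gives condition (3) of Theorem 4(b).

Take $X_j=z_j/2$, where $z_j=\operatorname{tr}J\rho_j$. The conditional mean of $z_{j+1}$ is $t_jz_j$. Its conditional variance is
$$\frac{t_j^2\gamma^2(1-z_j^2)^2}{1-\gamma^2z_j^2}\ge t_j^2\gamma^2(1-t_{j-1}^2)^2\qquad(j\ge1).$$
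The centered sum is a combination of the martingale differences $z_{j+1}-t_jz_j$, with coefficients that depend only on $\omega$ and are at least $\frac12$. Hence $\Sigma>0$, and Theorems 2 and 3 apply.

## 8. Proof of Theorem 5

**The environment.** Let $(H_i)_{i\in\mathbb Z}$ be i.i.d. nonnegative integers with $\mathbb P(H_i>n)=\frac12(n+1)^{-b-1}$ for $n\ge0$. Call step $j$ *covered* if $i\le j<i+H_i$ for some $i$. Let $\mathcal F_j$ be generated by this event. A step is uncovered with probability $\prod_{n\ge0}\mathbb P(H_0\le n)>0$.

The variables $H_i$ with $i\le0$ cover some step $j\ge n$ with probability $O(n^{-b})$. Hence $\alpha(n)=O(n^{-b})$.

The uncovered steps $0\le\tau_1<\tau_2<\cdots$ form a renewal process. Its i.i.d. gaps $\ell_k=\tau_{k+1}-\tau_k$ have finite mean. Since $\ell_k>H_{\tau_k+1}$, we have $\mathbb E\ell_1^{b+1}=\infty$.

**The instruments.** At a covered step, do nothing. At an uncovered step, discard the state and prepare $|0\rangle$ or $|1\rangle$ with probabilities $\frac13$ and $\frac23$, recording which. Then $R=\tau_1+1$ for every $a$. By Theorem 2(c), $\mathbb ER^p<\infty$ for $p<b$.

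Take $f(\rho)=\langle0|\rho|0\rangle$. Then
$$S_N-\mathsf ES_N=\sum_k\ell_{k,N}\,\xi_k,\qquad\sigma_N^2=\tfrac29\sum_k\ell_{k,N}^2 .$$
Here $\ell_{k,N}$ is the number of integers in $(\tau_k,\tau_{k+1}]\cap[0,N)$, and the $\xi_k$ are i.i.d. centered Bernoulli$(\frac13)$ variables.

**The case $b=1$.** The strong law of large numbers gives $\sigma_N^2/N\to\infty$.

**The case $b=2$.** Theorem 2(a) and the strong law show that $\mathbb E\ell_1^2<\infty$ and $\Sigma^2=\frac29\mathbb E\ell_1^2/\mathbb E\ell_1>0$. In particular, $\max_k\ell_{k,N}/\sigma_N\to0$. Put $\beta_N=\sum_k(\ell_{k,N}/\sigma_N)^3$. Then $\beta_N\to0$, while $\sqrt N\beta_N\to\infty$ because $\mathbb E\ell_1^3=\infty$.

Let $\hat S_N$ be the standardized sum. Since $\mathsf E\xi_k^3=\frac2{27}$, Taylor expansion gives, uniformly for $t\in[0,1]$,
$$\log\mathsf Ee^{\mathrm it\hat S_N}=-\frac{t^2}2-\frac{\mathrm it^3\beta_N}{81}+o(\beta_N).$$
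Fix a smooth nonzero function $w\ge0$ with compact support in $(0,1)$. The function $F(x)=\int\sin(tx)w(t)\,dt$ is an odd Schwartz function. The expansion gives $|\mathsf EF(\hat S_N)|\ge c\beta_N$ for large $N$.

The Gaussian mean of $F$ is $0$, so integration by parts gives $|\mathsf EF(\hat S_N)|\le\|F'\|_{L^1}\Delta_N$. Hence $\sqrt N\Delta_N\to\infty$.

**The case $b=3$.** The formula for $\Sigma^2$ is the same. At $N=\tau_{k+1}+1$,
$$\sigma_N^2-N\Sigma^2=\sum_{i\le k}\big(\tfrac29\ell_i^2-\Sigma^2\ell_i\big)+O_\omega(1).$$
The summands are i.i.d. and centered, with infinite variance. Strassen's converse to the law of the iterated logarithm [St] states that such partial sums, divided by $\sqrt{k\log\log k}$, are almost surely unbounded. Now (25) and Theorem 2(b) give the claim.

**The i.i.d. model.** Reset the state at every step. At step $j$, prepare $|0\rangle$ with probability $p_j$, where the $p_j$ are i.i.d. and uniform on $\{\frac13,\frac12\}$. The Doeblin condition holds with $L=1$, and $\phi(n)=0$ for $n\ge1$. With the same $f$, we have $q=p_{-1}(1-p_{-1})$. Hence $\Sigma>0$ and $v^2=\operatorname{Var}(p_0(1-p_0))>0$. $\square$
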